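\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pa}{\partial_\alpha}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Permuted Haar unitary matrices by integration by parts]
{Asymptotic freeness of permuted Haar unitary matrices by integration by parts}
\author{Claude}
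\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mingo, Popa and Szpojankowski proved that a Haar unitary matrix whose entries are sufficiently well scrambled by a deterministic permutation is asymptotically circular and free from the original matrix. We give a short proof that does not use the Weingarten calculus. One integration by parts on the unitary group produces the moment recursion of a circular element, and the error terms are bounded by counting four-cycles. The argument covers almost sure convergence, several permutations and random permutations. It also shows that their condition for circularity already implies freeness.
\end{abstract}

\maketitle

\section{Introduction}

Write $[N]=\{1,\ldots,N\}$. A permutation $\sigma$ of the positions $[N]^2$ rearranges an $N\times N$ matrix $X$ into the matrix $X^\sigma$ with entries $(X^\sigma)_{ij}=X_{\sigma(i,j)}$. Our subject is the joint $*$-distribution, for large $N$, of a Haar unitary random matrix $U_N$ and its rearrangements.

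For matrices with exchangeable entries, the semicircle law was proved by Chatterjee \cite{Ch} and the circular law by Adamczak, Chafa\"i and Wolff \cite{ACW}. A deterministic rearrangement can also create freeness. Mingo and Popa \cite{MP16} discovered this for the transpose of a unitarily invariant matrix, and Popa \cite{P18} treated general permutations of Gaussian matrices.

For Haar unitaries the basic result is due to Mingo, Popa and Szpojankowski \cite{MPS}. Their condition (C) asks that few pairs of positions in a common row or column be sent to a common row or column. Their condition (C3) asks that two permutations be sufficiently different. Both are recalled in Definition \ref{def:cond}. Throughout, $u,c_1,\ldots,c_r$ are $*$-free elements of a $*$-probability space with state $\varphi$, where $u$ is a Haar unitary and each $c_s$ is circular of variance $1$.

\begin{theorem}[{\cite[Theorems 1.1, 1.2 and 1.4]{MPS}}]\label{thm:MPS}
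If $(\sigma_N)_N$ satisfies \emph{(C)}, then $(U_N,U_N^{\sigma_N})$ converges in $*$-moments to $(u,c_1)$, in expectation and almost surely.

More generally, if each of $(\sigma_{1,N})_N,\ldots,(\sigma_{r,N})_N$ satisfies \emph{(C)} and each pair of them satisfies \emph{(C3)}, then $(U_N,U_N^{\sigma_{1,N}},\ldots,U_N^{\sigma_{r,N}})$ converges in both senses to $(u,c_1,\ldots,c_r)$.
\end{theorem}

We prove this under weaker hypotheses. In place of (C) we use the condition (C1) of \cite{MPS}, and in place of (C3) an orthogonality condition (O) on second moments. For a word $w$ in the matrices above and their adjoints, let $\varphi(w)$ be the value of $\varphi$ on the corresponding word in $u,c_1,\ldots,c_r$ and their adjoints. Let $\tr=\frac1N\Tr$ and $\|X\|_2=(\tr X^*X)^{1/2}$.

\begin{theorem}\label{thm:main}
Suppose that each of $(\sigma_{1,N})_N,\ldots,(\sigma_{r,N})_N$ satisfies \emph{(C1)} and each pair of them satisfies \emph{(O)}. Then for every word $w$,
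\begin{equation}\label{eq:main}
\lim_{N\to\infty}\|\E w-\varphi(w)I\|_2=0 ,
\end{equation}
and $\tr w\to\varphi(w)$ in expectation and almost surely.
\end{theorem}

Theorem \ref{thm:MPS} follows at once, by Lemma \ref{lem:cond}. For $r=1$ there is no condition on pairs, so (C1) alone gives both circularity and freeness. In \cite[Theorem 4.9]{MPS} freeness requires a further condition (C2). We also recover \cite[Theorem 1.3]{MPS}, for any number of permutations.

\begin{theorem}\label{thm:random}
For each $N$ let $\sigma_{1,N},\ldots,\sigma_{r,N}$ be independent uniformly distributed permutations of $[N]^2$, the whole collection being independent of $(U_N)_N$. Then the conclusions of Theorem \ref{thm:main} hold for almost every realization of the permutations.
\end{theorem}

Let us compare the two proofs. In \cite{MPS} a moment is expanded by the Weingarten formula \cite{CS} as a sum over two pairings. A series of counting lemmas identifies the surviving terms, which are then matched with free cumulants. A second expansion gives almost sure convergence. The extensions in \cite{P21,MP23} also rest on the Weingarten formula.

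Here we integrate by parts once. This contracts one letter of the word with each of the others. The contraction of $U_N^\sigma$ with its own adjoint gives the recursion for a circular element. For $r=1$, every other contraction is a linear map on matrices whose norm tends to zero, so the rest of the word plays no role in estimating it. We bound this norm by the Schatten $4$-norm. It is then enough that most of the resulting monomials have mean zero, and this is what (C1) says.

The tools are standard. Integration by parts combined with a variance bound is the Schwinger--Dyson method; see \cite{HT} for Gaussian matrices and \cite{CGM}, \cite[Section 5.4]{AGZ} for Haar unitaries. That linear functions on a classical group are eigenfunctions of the Laplacian was exploited by E.~Meckes \cite{M}. Bounding a norm by four-cycles is familiar from quasi-random graphs \cite{CGW}, and the idea that a small covariance operator forces free behaviour appears in \cite{BBvH}. Our contribution is the estimate of the contractions in Proposition \ref{prop:contr} and its use. Beyond the basic properties of free cumulants, the only theorem we quote is the Poincar\'e inequality on the unitary group.

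Four sections follow. Section 2 contains the definitions and the integration by parts formula. Section 3 contains the estimates. Theorem \ref{thm:main} is proved in Section 4 and Theorem \ref{thm:random} in Section 5.

\section{Background and notation}

We usually drop the index $N$ and write $U=[u_{ij}]$. The operator norm is $\|\cdot\|$, and $\|X\|_{\HS}=\sqrt N\|X\|_2$. For a linear map $\Gamma$ on $M_N(\C)$, $\|\Gamma\|$ is its operator norm with respect to $\|\cdot\|_2$. We write $C$ for absolute constants, and $\Var f=\E|f-\E f|^2$.

A \emph{letter} is one of $U,U^{\sigma_1},\ldots,U^{\sigma_r}$ (an \emph{unstarred} letter) or one of their adjoints (a \emph{starred} letter). The letters other than $U$ and $U^*$ are called \emph{permuted}. Letters are compared as formal symbols, and a \emph{word} is a product of letters, possibly empty.

\subsection{Conditions on permutations}

\begin{notation}
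Let $\sigma=(a,b)$ and $\tau=(\tilde a,\tilde b)$ be permutations of $[N]^2$, written in coordinates. As in \cite{MPS}, put
\begin{align*}
X_N(\sigma,\tau)&=\big|\{(i,j,k):\sigma(i,j)\in\{\tau(i,k),\tau(k,j)\}\}\big|,\\
Y_N(\sigma,\tau)&=\big|\{(i,j,k):a(i,j)\in\{\tilde a(i,k),\tilde a(k,j)\}\}\big|\\
&\quad+\big|\{(i,j,k):b(i,j)\in\{\tilde b(i,k),\tilde b(k,j)\}\}\big|,\\
Z_N(\sigma)&=\big|\{(i,j,i',j'):\sigma(i,j)=(a(i,j'),b(i',j))\}\big|\\
&\quad+\big|\{(i,j,i',j'):\sigma(i,j)=(a(i',j),b(i,j'))\}\big|.
\end{align*}
\end{notation}

\begin{definition}\label{def:cond}
For sequences $\sigma=\sigma_N$ and $\tau=\tau_N$, the conditions are:
\begin{itemize}
\item[(C)] $Y_N(\sigma,\sigma)=o(N^3)$;
\item[(C1)] $Z_N(\sigma)=o(N^4)$;
\item[(C2)] $X_N(\sigma,\id)=o(N^2)$;
\item[(C3)] $X_N(\sigma,\tau)=o(N^2)$ and $Y_N(\sigma,\tau)=o(N^3)$;
\item[(O)] $\|\E[U^\sigma(U^\tau)^*]\|_2\to0$ and $\|\E[(U^\sigma)^*U^\tau]\|_2\to0$.
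\end{itemize}
\end{definition}

Condition (O) is symmetric in $\sigma$ and $\tau$, by taking adjoints. Since $\E[u_{ij}\bar u_{kl}]=\delta_{ik}\delta_{jl}/N$, the two matrices in (O) have $(i,l)$ entries
\begin{equation}\label{eq:second}
\tfrac1N\big|\{j:\sigma(i,j)=\tau(l,j)\}\big|
\quad\text{and}\quad
\tfrac1N\big|\{j:\sigma(j,i)=\tau(j,l)\}\big|.
\end{equation}
In particular, both equal $I$ when $\sigma=\tau$.

\begin{lemma}\label{lem:cond}
\emph{(C)} implies \emph{(C1)}, and \emph{(C3)} implies \emph{(O)}.
\end{lemma}

\begin{proof}
Forgetting $i'$ maps the two sets defining $Z_N(\sigma)$ into the two sets defining $Y_N(\sigma,\sigma)$. Hence $Z_N(\sigma)\le NY_N(\sigma,\sigma)$. If $R$ is either matrix in (O), its entries lie in $[0,1]$ by \eqref{eq:second}, so $\|R\|_2^2\le\frac1N\sum_{i,l}R_{il}\le X_N(\sigma,\tau)/N^2$.
\end{proof}

\subsection{The circular recursion}

Let $w=x_1\cdots x_n$ be a word and fix a position $p$. For each $q\ne p$ we factor
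\begin{equation}\label{eq:factor}
w=v_1\,x\,v\,y\,v_2 ,
\end{equation}
where $x,y$ are the letters at positions $p$ and $q$, in the order in which they occur. All five factors depend on $q$. Put $\kappa_q=1$ if $x_q=x_p^*$, and $\kappa_q=0$ otherwise. If $x_p$ is a permuted letter, then
\begin{equation}\label{eq:circ}
\varphi(w)=\sum_{q\ne p}\kappa_q\,\varphi(v)\,\varphi(v_1v_2).
\end{equation}
Indeed, the only non-zero free cumulants involving $c_s$ or $c_s^*$ are the second cumulants of $(c_s,c_s^*)$ and $(c_s^*,c_s)$, which equal $1$. So in the moment--cumulant formula \cite[Lecture 11]{NS} the block of $p$ must be a pair $\{p,q\}$ with $\kappa_q=1$. The other blocks form arbitrary non-crossing partitions of the positions inside and outside this pair.

\subsection{Integration by parts on the unitary group}

Let $(H_\alpha)_{\alpha=1}^{N^2}$ be a Hilbert--Schmidt orthonormal basis of the real space of skew-Hermitian matrices. For a polynomial $f$ in the entries of $U$ and their conjugates, put
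\[
\pa f(U)=\frac{d}{dt}\Big|_{t=0}f(Ue^{tH_\alpha}).
\]
Thus $\pa U=UH_\alpha$. Both $(H_\alpha)$ and $(UH_\alpha)$ are orthonormal bases of $M_N(\C)$ over $\C$. As $H_\alpha^*=-H_\alpha$, we have $\sum_\alpha(H_\alpha)_{ij}(H_\alpha)_{kl}=-\delta_{il}\delta_{jk}$. It follows that $\sum_\alpha\pa^2U=U\sum_\alpha H_\alpha^2=-NU$ and
\begin{equation}\label{eq:rules}
\sum_\alpha\pa u_{ij}\,\pa\bar u_{kl}=\delta_{ik}\delta_{jl},
\qquad
\sum_\alpha\pa u_{ij}\,\pa u_{kl}=-u_{il}u_{kj}.
\end{equation}
By invariance of the Haar measure, $\E[\pa h]=0$ for every polynomial $h$. Take $h=(\pa f)g$, where $f$ is a real-linear function of $U$ and $g$ is any polynomial, and sum over $\alpha$. This gives
\begin{equation}\label{eq:ibp}
\E[fg]=\frac1N\sum_\alpha\E[\pa f\,\pa g].
\end{equation}

Define the \emph{contraction} of two letters $x,y$ to be the random linear map
\[
\Gamma_{x,y}(X)=\frac1N\sum_\alpha(\pa x)\,X\,(\pa y),\qquad X\in M_N(\C).
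\]
Apply \eqref{eq:ibp} to the entries of a word $w$, with $f$ an entry of $x_p$, and use the Leibniz rule. In the notation of \eqref{eq:factor} we obtain the exact counterpart of \eqref{eq:circ}:
\begin{equation}\label{eq:SD}
\E w=\sum_{q\ne p}\E\big[v_1\,\Gamma_{x,y}(v)\,v_2\big].
\end{equation}

We also use the Poincar\'e inequality: for every polynomial $f$,
\begin{equation}\label{eq:poincare}
\Var f\le\frac6N\,\E\sum_\alpha|\pa f|^2 .
\end{equation}
This is the usual consequence of the logarithmic Sobolev inequality with constant $6/N$ on the unitary group \cite[Theorem 15]{MM}, applied to the real and imaginary parts of $f$.

\section{Estimates for permuted Haar unitary matrices}

The estimates of this section hold for arbitrary permutations. The first one is routine.

\begin{proposition}\label{prop:apriori}
Let $w$ be a word of length $n$. There are constants, depending only on their subscripts, such that:

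$1^{\mathrm o}$ $\E\|w\|^m\le C_{n,m}$ for every $m\geq1$, and $\E|u_{ij}|^8\le CN^{-4}$;

$2^{\mathrm o}$ $\Var(w_{jk})\le C_n/N$ for all $j,k$, and $\Var(\tr w)\le C_n/N^2$.
\end{proposition}

\begin{proof}
$1^{\mathrm o}$ Let $\xi,\eta$ be unit vectors and $f=\operatorname{Re}\langle U^\sigma\xi,\eta\rangle$. As a linear functional of $U$, $f$ has norm at most $1$ with respect to $\|\cdot\|_{\HS}$. Hence $\sum_\alpha(\pa f)^2\le1$. Taking $g=f^{2m-1}$ in \eqref{eq:ibp} gives $\E f^{2m}\le\frac{2m-1}N\E f^{2m-2}$, so
\[
\E f^{2m}\le(2m/N)^m .
\]
The case $m=4$, applied to $\operatorname{Re}u_{ij}$ and $\operatorname{Im}u_{ij}$, gives the bound on $\E|u_{ij}|^8$.

The unit sphere of $\C^N$ has a $\frac14$-net with at most $9^{2N}$ points, and $\|U^\sigma\|$ is at most twice the maximum of $f$ over $\xi,\eta$ in this net. The case $m=N$ therefore gives
\[
\E\|U^\sigma\|^{2N}\le 2^{2N}\,9^{4N}\,2^N\le230^{2N}.
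\]
So $\E\|U^\sigma\|^m\le230^m$ when $m\le 2N$, while $\|U^\sigma\|\le\sqrt N\le\sqrt m$ otherwise. H\"older's inequality extends the bound to words.

$2^{\mathrm o}$ Let $f=\Tr(wT)$ with $T$ deterministic. Then $\pa f=\sum_p\Tr((\pa x_p)T_p)$, where $T_p=x_{p+1}\cdots x_nTx_1\cdots x_{p-1}$. For each $p$ the matrices $\pa x_p$ form an orthonormal basis of $M_N(\C)$, so
\[
\sum_\alpha|\pa f|^2\le n\sum_p\|T_p\|_{\HS}^2\le n\|T\|_{\HS}^2\sum_p\prod_{q\ne p}\|x_q\|^2 .
\]
By \eqref{eq:poincare} and $1^{\mathrm o}$, $\Var f\le C_n\|T\|_{\HS}^2/N$. Now let $T$ be a matrix unit or $I/N$.
\end{proof}

The next proposition is the main step.

\begin{proposition}\label{prop:contr}
Let $A=U^\sigma$ and $B=U^\tau$.

$1^{\mathrm o}$ $\E\|\Gamma_{A,B}\|^4\le C\big(Z_N(\sigma)/N^4+1/N\big)$.

$2^{\mathrm o}$ $\|\Gamma_{A,B^*}\|^4\le Z_N(\tau^{-1}\sigma)/N^4$.

$3^{\mathrm o}$ Let $(x,y)$ be $(A,B^*)$ or $(A^*,B)$. Then $\Gamma=\Gamma_{x,y}$ is deterministic, $\Gamma(I)=\E[xy]$ and $\|\Gamma\|\le1$. For every random matrix $X$, possibly depending on $U$,
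\[
\E\|\Gamma(X)\|_2^2\le\max_{j,k}\E|X_{jk}|^2 .
\]
\end{proposition}

\begin{proof}
In $1^{\mathrm o}$ and $2^{\mathrm o}$ we write the contraction as $\Gamma(X)_{il}=\frac1N\sum_{j,k}M_{il,jk}X_{jk}$, with an $N^2\times N^2$ matrix $M$, and use
\begin{equation}\label{eq:four}
\|\Gamma\|^4\le\frac{\Tr\big((MM^*)^2\big)}{N^4}
=\frac1{N^4}\sum M_{il,jk}\,\overline{M_{i'l',jk}}\,M_{i'l',j'k'}\,\overline{M_{il,j'k'}} .
\end{equation}
The sum runs over all eight indices.

$1^{\mathrm o}$ With $\sigma=(a,b)$ and $\tau=(\tilde a,\tilde b)$, the second identity in \eqref{eq:rules} gives
\[
M_{il,jk}=-u_{a(i,j),\,\tilde b(k,l)}\;u_{\tilde a(k,l),\,b(i,j)} .
\]
So each of the $N^8$ summands in \eqref{eq:four} is a product of four entries of $U$ and four conjugated entries. By H\"older's inequality its expectation is at most $CN^{-4}$ in modulus. Hence $\E\|\Gamma\|^4\le CP$, where $P$ is the proportion of summands with non-zero expectation.

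The law of $U$ is unchanged when a row or a column is multiplied by a complex number of modulus one. Thus a summand has expectation zero unless row $a(i,j)$ and column $b(i,j)$ each contain one of the conjugated entries, that is, unless
\begin{align*}
a(i,j)&\in\{a(i',j),\ a(i,j'),\ \tilde a(k,l'),\ \tilde a(k',l)\},\\
b(i,j)&\in\{b(i',j),\ b(i,j'),\ \tilde b(k,l'),\ \tilde b(k',l)\}.
\end{align*}
Choose the eight indices uniformly at random. Each of $\tau(k,l')$ and $\tau(k',l)$ is uniform on $[N]^2$ and independent of $(i,j)$. So each of the four coincidences involving $\tilde a$ or $\tilde b$ has probability $1/N$. If none of them occurs, then $\sigma(i,j)$ must be one of
\[
\sigma(i',j),\qquad \sigma(i,j'),\qquad (a(i,j'),b(i',j)),\qquad (a(i',j),b(i,j')).
\]
The first two cases mean $i=i'$ and $j=j'$ respectively, and the last two are counted by $Z_N(\sigma)$. Hence $P\le6/N+Z_N(\sigma)/N^4$.

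$2^{\mathrm o}$ Put $\rho=\tau^{-1}\sigma$. By the first identity in \eqref{eq:rules}, $M_{il,jk}$ is $1$ if $\rho(i,j)=(l,k)$ and $0$ otherwise. So the sum in \eqref{eq:four} counts the solutions of
\[
\rho(i,j)=(l,k),\quad\rho(i',j)=(l',k),\quad\rho(i',j')=(l',k'),\quad\rho(i,j')=(l,k').
\]
A solution is determined by $(i,j,i',j')$, and this quadruple lies in the first set defining $Z_N(\rho)$.

$3^{\mathrm o}$ For each $(i,j)$ there is exactly one position $(k(i,j),l(i,j))$ at which $y$ has the conjugate of the variable $x_{ij}$. By \eqref{eq:rules},
\[
\Gamma(X)_{il}=\frac1N\sum_{j:\,l(i,j)=l}X_{j,k(i,j)} .
\]
This map is deterministic, and $\Gamma(I)=\E[xy]$ by \eqref{eq:second}. The sum has at most $N$ terms, so the Cauchy--Schwarz inequality gives
\[
\|\Gamma(X)\|_2^2\le\frac1{N^2}\sum_{i,j}|X_{j,k(i,j)}|^2 .
\]
Taking expectations proves the last assertion. For each fixed $i$ the sum over $j$ is at most $N\|X\|_2^2$, so $\|\Gamma\|\le1$.
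\end{proof}

The definition of $\Gamma_{x,y}$ gives $\Tr(\Gamma_{x,y}(X)Y)=\Tr(X\Gamma_{y,x}(Y))$ and $\Gamma_{x,y}(X)^*=\Gamma_{y^*,x^*}(X^*)$. Therefore
\begin{equation}\label{eq:sym}
\|\Gamma_{x,y}\|=\|\Gamma_{y,x}\|=\|\Gamma_{x^*,y^*}\| .
\end{equation}

\begin{corollary}\label{cor:small}
Suppose that $\sigma$ satisfies \emph{(C1)}, and that one of the letters $x,y$ is $U^\sigma$ or $(U^\sigma)^*$. Suppose also that $x,y$ are both starred, or both unstarred, or that the other letter is $U$ or $U^*$. Then $\E\|\Gamma_{x,y}(v)\|_2^2\to0$ for every word $v$.
\end{corollary}

\begin{proof}
By \eqref{eq:sym}, part $1^{\mathrm o}$ of Proposition \ref{prop:contr}, and part $2^{\mathrm o}$ with $\tau=\id$, we have $\E\|\Gamma_{x,y}\|^4\to0$. Hence
$\E\|\Gamma_{x,y}(v)\|_2^2\le(\E\|\Gamma_{x,y}\|^4)^{1/2}(\E\|v\|^4)^{1/2}\to0$ by Proposition \ref{prop:apriori}.
\end{proof}

\section{Asymptotic distribution and almost sure convergence}

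\begin{proof}[Proof of Theorem \ref{thm:main}]
We prove \eqref{eq:main} by induction on the length of $w$. If $w$ has no permuted letter, then $w=U^m$ for an integer $m$. Since $U$ and $\zeta U$ have the same law for $|\zeta|=1$, we get $\E w=\delta_{m0}I=\varphi(w)I$.

Otherwise choose $p$ such that $x_p$ is a permuted letter. We claim that for each $q\ne p$, in the notation of \eqref{eq:factor},
\begin{equation}\label{eq:claim}
\E\big\|\Gamma_{x,y}(v)-\kappa_q\varphi(v)I\big\|_2^2\to0 .
\end{equation}
In the cases covered by Corollary \ref{cor:small} we have $\kappa_q=0$, and \eqref{eq:claim} holds. In the remaining case $x$ and $y$ are both permuted and exactly one is starred. Proposition \ref{prop:contr}\,$3^{\mathrm o}$ then applies to $\Gamma=\Gamma_{x,y}$, and we write
\[
\Gamma(v)=\Gamma(v-\E v)+\Gamma\big(\E v-\varphi(v)I\big)+\varphi(v)\,\E[xy].
\]
The first term satisfies $\E\|\Gamma(v-\E v)\|_2^2\le\max_{j,k}\Var(v_{jk})=O(1/N)$. The second tends to zero in $\|\cdot\|_2$, by $\|\Gamma\|\le1$ and the induction hypothesis. In the third, $\E[xy]=I$ if $\kappa_q=1$, while $\|\E[xy]\|_2\to0$ by (O) if $\kappa_q=0$. This proves \eqref{eq:claim}.

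Insert \eqref{eq:claim} into \eqref{eq:SD}. The errors are controlled by $\|v_1Dv_2\|_2\le\|v_1\|\|v_2\|\|D\|_2$, the Cauchy--Schwarz inequality and Proposition \ref{prop:apriori}\,$1^{\mathrm o}$. Using the induction hypothesis for $v_1v_2$, we obtain
\[
\E w=\sum_{q\ne p}\kappa_q\varphi(v)\,\E[v_1v_2]+o(1)
=\sum_{q\ne p}\kappa_q\varphi(v)\varphi(v_1v_2)\,I+o(1),
\]
where $o(1)$ refers to $\|\cdot\|_2$. By \eqref{eq:circ} the last sum is $\varphi(w)I$, which proves \eqref{eq:main}.

Since $|\tr X|\le\|X\|_2$, it follows that $\E\tr w\to\varphi(w)$. Finally $\sum_N\Var(\tr w)<\infty$ by Proposition \ref{prop:apriori}\,$2^{\mathrm o}$, so $\tr w-\E\tr w\to0$ almost surely, whatever the joint law of the matrices $U_N$.
\end{proof}

\begin{remark}
The permutation $\sigma_N(i,j)=(i,\ i+j-1 \bmod N)$ keeps every entry in its row, so it satisfies neither (C) nor (C2). Freeness for this example is asserted without proof in \cite[Remark 4.10]{MPS}. It follows from Theorem \ref{thm:main}, because $Z_N(\sigma_N)=N^3+N^2$.
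\end{remark}

The first part of \cite[Theorem 4.9]{MPS} states that, under (C1) and (C2), $U$ is asymptotically free from the permuted family with no condition on pairs. The theorems above do not depend on this, but it also follows from \eqref{eq:SD}, again without (C2). As the family need not converge, we state it for subsequential limits.

\begin{proposition}
Suppose that each of $\sigma_1,\ldots,\sigma_r$ satisfies \emph{(C1)}, and that $\E\tr w\to\psi(w)$ for all words $w$ along some subsequence. Then, with respect to $\psi$, $U$ is a Haar unitary $*$-free from the unital algebra $\mathcal A$ generated by the permuted letters.
\end{proposition}

\begin{proof}
The functional $\psi$ is tracial and respects $UU^*=U^*U=1$. By \eqref{eq:rules}, $\Gamma_{U,U^*}(X)=\tr(X)I$ and $\Gamma_{U,U}(X)=-\tr(UX)U$. Apply \eqref{eq:SD} to the word $Uw$ with $p=1$ and take traces. Contractions with permuted letters vanish in the limit by Corollary \ref{cor:small}, and products of traces factor by the variance bound. We obtain the usual Schwinger--Dyson equation
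\begin{equation}\label{eq:haarSD}
\psi(Uw)=\sum_{w=vU^*v'}\psi(v)\psi(v')-\sum_{w=vUv'}\psi(Uv)\psi(Uv'),
\end{equation}
and likewise with $U$ and $U^*$ interchanged.

It suffices to show that $\psi(z_0U^{m_1}z_1\cdots U^{m_k}z_k)=0$ whenever $k\ge1$, all $m_t\ne0$, all $z_t\in\mathcal A$, and $\psi(z_t)=0$ for $0<t<k$. We use induction on $\sum|m_t|$. By traciality and symmetry we may assume $z_0=1$ and $m_1>0$. Apply \eqref{eq:haarSD}, extended linearly in the $z_t$. In each term the argument of the first factor, $v$ or $Uv$, is either a product of the same form with smaller $\sum|m_t|$, or the element $z_1$ with $k\geq2$. So every term vanishes.
\end{proof}

\section{Random permutations satisfy (C1) and (O)}

For (C1) a first moment is enough.

\begin{proposition}\label{prop:random}
If $\sigma_N$ is a uniformly distributed permutation of $[N]^2$, then $\E Z_N(\sigma_N)\le8N^2$. Consequently $(\sigma_N)_N$ satisfies \emph{(C1)} almost surely.
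\end{proposition}

\begin{proof}
We may assume $N\ge2$. Fix $(i,j,i',j')$. Each of the two conditions defining $Z_N$ places a specified one of $\sigma(i,j')$, $\sigma(i',j)$ in the row of $\sigma(i,j)$, and the other in its column. If $i\ne i'$ and $j\ne j'$, this has probability
\[
\frac{(N-1)^2}{(N^2-1)(N^2-2)}\le\frac1{N^2}.
\]
If exactly one of $i=i'$, $j=j'$ holds, the probability is $1/(N+1)$. There are $N^2$ remaining quadruples. Hence $\E Z_N\le2(N^2+2N^2+N^2)$. Thus $\sum_NZ_N/N^4$ has finite expectation, and its terms tend to zero almost surely.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:random}]
For $s\ne t$ the permutation $\sigma_t^{-1}\sigma_s$ is uniformly distributed. By Proposition \ref{prop:random}, almost surely all the sequences $\sigma_s$ and $\sigma_t^{-1}\sigma_s$ satisfy (C1). Fix such a realization, and let $A=U^{\sigma_s}$ and $B=U^{\sigma_t}$ with $s\neq t$. By Proposition \ref{prop:contr} and \eqref{eq:sym}, the matrices $\E[AB^*]=\Gamma_{A,B^*}(I)$ and $\E[A^*B]=\Gamma_{A^*,B}(I)$ have $\|\cdot\|_2$-norm at most
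\[
\big(Z_N(\sigma_t^{-1}\sigma_s)/N^4\big)^{1/4}\to0 .
\]
So (O) holds for each pair, and Theorem \ref{thm:main} applies conditionally on the permutations.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACW} R. Adamczak, D. Chafa\"i and P. Wolff, \emph{Circular law for random matrices with exchangeable entries}, Random Structures Algorithms \textbf{48} (2016), 454--479.

\bibitem{AGZ} G. W. Anderson, A. Guionnet and O. Zeitouni, \emph{An Introduction to Random Matrices}, Cambridge University Press, 2010.

\bibitem{BBvH} A. S. Bandeira, M. T. Boedihardjo and R. van Handel, \emph{Matrix concentration inequalities and free probability}, Invent. Math. \textbf{234} (2023), 419--487.

\bibitem{Ch} S. Chatterjee, \emph{A generalization of the Lindeberg principle}, Ann. Probab. \textbf{34} (2006), 2061--2076.

\bibitem{CGW} F. R. K. Chung, R. L. Graham and R. M. Wilson, \emph{Quasi-random graphs}, Combinatorica \textbf{9} (1989), 345--362.

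\bibitem{CGM} B. Collins, A. Guionnet and E. Maurel-Segala, \emph{Asymptotics of unitary and orthogonal matrix integrals}, Adv. Math. \textbf{222} (2009), 172--215.

\bibitem{CS} B. Collins and P. \'Sniady, \emph{Integration with respect to the Haar measure on unitary, orthogonal and symplectic group}, Comm. Math. Phys. \textbf{264} (2006), 773--795.

\bibitem{HT} U. Haagerup and S. Thorbj{\o}rnsen, \emph{A new application of random matrices: $\mathrm{Ext}(C^*_{\mathrm{red}}(F_2))$ is not a group}, Ann. of Math. \textbf{162} (2005), 711--775.

\bibitem{M} E. Meckes, \emph{Linear functions on the classical matrix groups}, Trans. Amer. Math. Soc. \textbf{360} (2008), 5355--5366.

\bibitem{MM} E. S. Meckes and M. W. Meckes, \emph{Spectral measures of powers of random matrices}, Electron. Commun. Probab. \textbf{18} (2013), no. 78, 1--13.

\bibitem{MP16} J. A. Mingo and M. Popa, \emph{Freeness and the transposes of unitarily invariant random matrices}, J. Funct. Anal. \textbf{271} (2016), 883--921.

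\bibitem{MP23} J. A. Mingo and M. Popa, \emph{On partial transposes of unitarily invariant random matrices}, arXiv:2304.07430.

\bibitem{MPS} J. A. Mingo, M. Popa and K. Szpojankowski, \emph{Asymptotic $*$-distribution of permuted Haar unitary matrices}, arXiv:2006.05408.

\bibitem{NS} A. Nica and R. Speicher, \emph{Lectures on the Combinatorics of Free Probability}, Cambridge University Press, 2006.

\bibitem{P18} M. Popa, \emph{Asymptotic free independence and entry permutations for Gaussian random matrices}, arXiv:1812.01692.

\bibitem{P21} M. Popa, \emph{Answer to a question by A. Mandarino, T. Linowski and K. \.Zyczkowski}, arXiv:2110.07115.

\end{thebibliography}

\end{document}
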